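\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PMZ}{\{-1,0,+1\}}
\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opp}{opp}

\begin{document}

\title[Kalai's $3^d$ conjecture near unconditional bodies and zonoids]{Dimension-free stability of Kalai's $3^d$ bound near unconditional bodies and zonoids}
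\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B05, 52B12, 52A21, 55M20}
\keywords{Kalai's $3^d$ conjecture, unconditional bodies, locally anti-blocking bodies, zonoids, Banach--Mazur distance, Borsuk--Ulam theorem}

\begin{abstract}
Kalai conjectured that central symmetry forces a $d$-polytope to have $3^d$ non-empty faces. We prove that a polytope within a factor $1+\eps$ of an unconditional convex body, or of a zonoid, has at least $(3-\delta)^d$ faces, where $\delta\to0$ as $\eps\to0$ uniformly in the dimension. For centrally-symmetric polytopes the body may first be cut and projected arbitrarily, in codimension up to $\eps d$. The proof rests on an approximate covering theorem for the cube. The conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $s(P)$ count the non-empty faces of a convex polytope $P$, and let $C_d=[-1,1]^d$. Among all $d$-polytopes the simplex has the fewest faces, $2^{d+1}-1$. Kalai \cite{Kalai} predicted a different exponential rate for polytopes that are \Def{centrally-symmetric}, meaning $P=-P$.

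\begin{conjecture}[$3^d$ conjecture]\label{conj:kalai}
If $P$ is a centrally-symmetric $d$-polytope, then $s(P)\ge 3^d$.
\end{conjecture}

This has been proved for simple and simplicial polytopes \cite{Stanley}, for $d\le4$ \cite{SWZ}, and recently for $d=5$ \cite{DeLoera,Kitamura}. For general polytopes, Bondarenko and Poliakova \cite{BP} obtained $s(P)>2.01^d$ from Winter's inequality \cite{Winter} between the number of flags and the Mahler volume. They also announce $s(P)\ge2.4^d$, using the announced solution of Mahler's conjecture \cite{OpenAI}.

The base $3$ is also known in the two classical cases of Mahler's conjecture \cite{SaintRaymond,Reisner}. A convex body is \Def{unconditional} if all sign changes of the coordinates preserve it. It is a \Def{zonoid} if it is a limit of zonotopes; all our zonoids are centered at the origin. Sanyal and Winter \cite{SW} and Chambers and Portnoy \cite{CP} proved Conjecture~\ref{conj:kalai} for unconditional polytopes, and Sanyal \cite{Sanyal} extended this to lattices. For zonotopes the conjecture is elementary; see \cite{SW}.

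Here the two conjectures behave differently. Perturbing a body by a factor $1+\eps$ changes its Mahler volume by a factor of at most $(1+\eps)^d$. Face numbers have no such continuity, and the proofs just mentioned depend on exact structure that an arbitrarily small perturbation destroys. Our main result is that the exponential rate survives nevertheless.

\begin{theorem}\label{thm:simple}
For every $\delta\in(0,1)$ there is an $\eps>0$ such that the following holds in every dimension $d$. If $K\subset\RR^d$ is an unconditional convex body or a full-dimensional zonoid, and $P$ is a polytope with $K\subseteq P\subseteq(1+\eps)K$, then
\[
s(P)\ \ge\ (3-\delta)^d .
\]
\end{theorem}

No symmetry of $P$ is assumed. The conjectured minimizers, the Hanner polytopes, are unconditional. Hence polytopes that violate Conjecture~\ref{conj:kalai} at a fixed exponential rate must keep a fixed Banach--Mazur distance from all of them.

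We prove more. A convex body $K\subset\RR^n$ is \Def{locally anti-blocking} if $\pi_J(K)\subseteq K$ for all $J\subseteq[n]$, where $\pi_J$ sets the coordinates outside $J$ to zero. Every unconditional body has this property. Given an orthogonal decomposition $\RR^n=W\oplus N\oplus D$, with orthogonal projection $\pi$ onto $W$, we call
\[
K':=\pi\big(K\cap(W\oplus N)\big)\subset W
\]
a \Def{subquotient} of $K$. Its \Def{codimension} is $\dim N+\dim D$. We make no general position assumption on these subspaces.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$ there is an $\eps>0$ with the following property. Let $K\subset\RR^n$ be a centrally-symmetric convex body that is locally anti-blocking, a zonoid, or the polar of a zonoid. Let $K'$ be a subquotient of dimension $d\ge(1-\eps)n$, and let $P$ be a polytope with $K'\subseteq P\subseteq(1+\eps)K'$. If $d<n$, assume that $P$ is centrally-symmetric. Then $s(P)\ge(3-\delta)^d$.
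\end{theorem}

In the locally anti-blocking case one can take $\delta=O(\eps^{1/12}\log(1/\eps))$. The proof also gives the exact bound $3^d$ when $d=n$ and $\eps<(8d)^{-3}$ (Corollary~\ref{cor:exact}). As an application we obtain the rate $3-\delta$ for all polytopes with a small symmetric extended formulation (Corollary~\ref{cor:extension}).

Sanyal and Winter find their $3^d$ faces by maximizing one logarithmic function for each sign vector. After a perturbation many of these maximizers can fall into the same face, because a zero coordinate is not a stable feature. We therefore control only the non-zero signs, along a continuous family of points and normal vectors parametrized by a cube. The zeros are then produced by topology, in the spirit of Lebesgue's covering theorem, and this step tolerates a small proportion of errors. For locally anti-blocking bodies the family comes from a regularization of the functions in \cite{SW}. For zonoids it comes from random sampling and restricted invertibility.

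\begin{remark}[Semicontinuity]
In a fixed dimension, face numbers cannot drop under a small enough perturbation of a fixed polytope. This fails at a dimension-free distance. For even $k\ge4$, the half cube $H_k=\conv\{v\in\{\pm1\}^k:\prod_i v_i=1\}$ satisfies $(1-2/k)C_k\subseteq H_k\subseteq C_k$. Its Cartesian powers are equally close to cubes, but have only $2^{(1-1/k)d}$ vertices.
\end{remark}

\begin{remark}[Limits of the theorem]\label{rem:limits}
We do not prove Conjecture~\ref{conj:kalai}, and the loss $\delta$ cannot be removed from Theorem~\ref{thm:main} without proving it. Indeed, a centrally-symmetric $d$-polytope $P$ is a section of a cube, so $P\times C_M$ is a section of a cube whose codimension does not depend on $M$. Already $\delta=o(\eps)$ would give $3^Ms(P)\ge(3-o(1/M))^{d+M}$, and so $s(P)\ge3^d$.

Central symmetry of $K$ cannot be dropped either, although the exact theorem of \cite{SW} does not need it. Write $t_-=\max\{-t,0\}$. The body $K=\{x: x_i\le1,\ \sum_i(x_i)_-\le M\}$ is locally anti-blocking, and the simplex $\{x:x_i\le1,\ -\sum_ix_i\le M\}$ lies between $K$ and $(1+d/M)K$.
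\end{remark}

\subsection{Overview}
Section~\ref{sec:basic} contains two facts about subquotients. In Section~\ref{sec:count} we define coherent cubes and show that they force many faces. They are constructed near locally anti-blocking bodies in Section~\ref{sec:lab} and near zonoids in Section~\ref{sec:zonoid}.

\section{Basic facts about subquotients}\label{sec:basic}

We write $h_K(q)=\max_{x\in K}\ip{x,q}$ for the support function and $|\cdot|$ for the Euclidean norm. A \Def{normal pair} of a polytope $R$ is a pair $(x,q)$ with $x\in R$ and $\ip{x,q}=h_R(q)$; the case $q=0$ is allowed. An invertible linear map $T$ carries the normal pairs of $R$ to those of $TR$ via $(x,q)\mapsto(Tx,T^{-\top}q)$.

Fix a decomposition $\RR^n=W\oplus N\oplus D$ and put $E=W\oplus N$. The first lemma is the usual way of extending a renorming from a subspace or a quotient.

\begin{lemma}\label{lem:lift}
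Let $0<\eps\le1$. Let $K\subset\RR^n$ be a convex body and $P$ a polytope, both centrally-symmetric, with $K'\subseteq P\subseteq(1+\eps)K'$. Then $P=R'$ for a centrally-symmetric polytope $R$ with $\tilde K\subseteq R\subseteq(1+7\eps)\tilde K$, where $\tilde K=(1+\eps)^{-1}K$.
\end{lemma}

\begin{proof}
Choose a centrally-symmetric polytope $K_0$ with $\tilde K\subseteq K_0\subseteq K$, and put $\lambda=(1+\eps)^2$. Then $K_0'\subseteq P\subseteq\lambda K_0'$. The polytope $S=\{y\in\lambda K_0\cap E:\pi y\in P\}$ therefore satisfies $\pi S=P$ and $K_0\cap E\subseteq S$. Let $R=\conv(K_0\cup S)$.

If $(1-t)y+tz\in E$ with $y\in K_0$, $z\in S$ and $0\le t<1$, then $y\in K_0\cap E\subseteq S$. Hence $R\cap E=S$ and $R'=P$. Finally $\tilde K\subseteq R\subseteq\lambda K=(1+\eps)^3\tilde K$, and $(1+\eps)^3\le1+7\eps$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $(x,q)$ and $(x',q')$ be normal pairs of a centrally-symmetric polytope $R$, with $x,x'\in D^\perp$ and $q,q'\in N^\perp$. Then $(\pi x,\pi q')$ is a normal pair of $R'$ if and only if $(x,q')$ is a normal pair of $R$. In particular, $(\pi x,\pi q)$ is a normal pair of $R'$.
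\end{lemma}

\begin{proof}
For $y\in E=D^\perp$ we have $\ip{\pi y,\pi q'}=\ip{y,q'}$. Since $q'$ attains its maximum over $R$ at $x'\in E$, this gives $h_{R'}(\pi q')=h_R(q')$. Now take $y=x$.
\end{proof}

\section{Counting faces with a coherent cube}\label{sec:count}

For $c,c'\in C_m$ let $\opp(c,c')$ be the number of indices $i$ with $c_ic_i'=-1$. These are the directions in which $c$ and $c'$ lie on opposite facets. A \Def{$\kappa$-coherent $m$-cube} of a polytope $R$ is a continuous map $c\mapsto(x(c),q(c))$ from $C_m$ to the normal pairs of $R$ such that
\[
(x(c),q(c'))\text{ is a normal pair}\quad\Longrightarrow\quad\opp(c,c')\le\kappa m .
\]
We call it \Def{odd} if $x(-c)=-x(c)$ and $q(-c)=-q(c)$. Having such a cube is invariant under linear isomorphisms.

Let $V(m,t)=\sum_{j\le t}2^j\binom mj$ be the size of a Hamming ball of radius $t$ in $\PMZ^m$. We will use the standard estimate
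\begin{equation}\label{eq:ball}
V(m,\rho m)\le(2e/\rho)^{\rho m}\qquad(0<\rho\le1).
\end{equation}

\begin{theorem}\label{thm:count}
Let $R\subset\RR^n$ be a full-dimensional polytope with a $\kappa$-coherent $m$-cube, and let $P=R'$ be a subquotient of codimension $r$. If $r>0$, assume that $R$ is centrally-symmetric and the cube is odd. Then
\[
s(P)\ \ge\ \frac{3^m}{V\big(m,\,6\kappa^{1/4}m+r\big)^2}\,.
\]
\end{theorem}

The rest of this section is the proof. We label every face by a sign vector and show that, up to a few changes of sign, every sign vector is close to a label. We may assume $\kappa>0$, and we put $\gamma=2\kappa^{1/4}$. If $r=0$, all statements about antipodes and odd maps are to be skipped.

\subsection{Labelling the faces}
Let $g(c)\in D\oplus N\cong\RR^r$ consist of the $D$-component of $x(c)$ and the $N$-component of $q(c)$. The map $g$ is continuous and odd. Put $Y=g^{-1}(0)\subseteq C_m$. For a non-empty face $F$ of $P$, with closed normal cone $N_P(F)$, define
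\[
Y_F=\{c\in Y:\ \pi x(c)\in F,\ \pi q(c)\in N_P(F)\}.
\]
These sets are compact and satisfy $Y_{-F}=-Y_F$. By Lemma~\ref{lem:pairs} they cover $Y$. A linear function that is maximal on $F$ and on $G$ is maximal on the smallest face $F\vee G$ containing both. Hence
\begin{equation}\label{eq:join}
Y_F\cap Y_G\subseteq Y_{F\vee G}.
\end{equation}
If $F\subseteq G$, $c\in Y_F$ and $c'\in Y_G$, then $(\pi x(c),\pi q(c'))$ is a normal pair of $P$. In this situation Lemma~\ref{lem:pairs} and coherence give
\begin{equation}\label{eq:comparable}
\opp(c,c')\le\kappa m .
\end{equation}

Let $\pm[m]=\{\pm1,\dots,\pm m\}$. We record the facets of $C_m$ through $c$ in the set
\[
A(c)=\{i:c_i=1\}\cup\{-i:c_i=-1\}\subseteq\pm[m],
\]
so that $\opp(c,c')=|A(c)\cap-A(c')|$.

\begin{lemma}\label{lem:labels}
There are sets $B_F\subseteq\pm[m]$, with $B_{-F}=-B_F$, such that
\begin{enumerate}
\item[(i)] $|A(c)\setminus B_F|\le\gamma m$ for all $c\in Y_F$;
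\item[(ii)] $|B_F\cap-B_G|\le\gamma^2m$ whenever $F\subseteq G$ or $G\subseteq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $B_F=\varnothing$. As long as some $c\in Y_F$ violates (i), add $A(c)$ to $B_F$. This stops after at most $2/\gamma$ steps. If $r>0$, replace each $B_F$ by $B_F\cup-B_{-F}$, simultaneously for all $F$. Now (i) holds, and $B_F$ is a union of at most $4/\gamma$ sets $A(c)$ with $c\in Y_F$. By \eqref{eq:comparable}, the left side of (ii) is at most $(4/\gamma)^2\kappa m=\gamma^2m$.
\end{proof}

The \Def{label} of $F$ is the vector $\sigma(F)\in\PMZ^m$ with
\[
\sigma(F)_i=\mathbf 1[i\in B_F]-\mathbf 1[-i\in B_F].
\]

\subsection{Averaging along chains}
Lemma~\ref{lem:labels}(ii) says nothing about incomparable faces, so we interpolate labels only along chains.

Consider the finite family consisting of the non-empty sets $Y_F$ and the facets of $C_m$. By compactness there is an $\eta>0$ such that any members of this family that are within distance $\eta$ of one point of $C_m$ have a common point. Let $w_F(c)=\max\{0,1-\dist(c,Y_F)/\eta\}$, with $w_F=0$ if $Y_F$ is empty. For $c\in Y$ and $t\in[0,1)$ put
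\[
F_t(c)=\bigvee\{F:w_F(c)>t\},\qquad \xi(c)=\int_0^1\sigma(F_t(c))\,dt .
\]
The join is over a non-empty set because the $Y_F$ cover $Y$. For fixed $c$ the faces $F_t(c)$ form a chain. We have $F_t(c)=F_t(c')$ outside a set of $t$ of measure at most $\sum_F|w_F(c)-w_F(c')|$. So $\xi\colon Y\to C_m$ is continuous, and it is odd.

\begin{lemma}\label{lem:round}
Let $c\in Y$, $\tau\in\PMZ^m$ and $I\subseteq[m]$. Suppose that for all $i\in I$
\begin{equation}\label{eq:push}
\xi(c)_i<\tau_i\ \Rightarrow\ c_i=1,\qquad \xi(c)_i>\tau_i\ \Rightarrow\ c_i=-1 .
\end{equation}
Then some label differs from $\tau$ in at most $3\gamma m$ of the coordinates in $I$.
\end{lemma}

\begin{proof}
Choose $t\in[0,1)$ uniformly at random and write $F_t=F_t(c)$. For $j\in\pm[m]$ let $p_j=\PP(j\in B_{F_t})$, so that $\xi(c)_i=p_i-p_{-i}$. For $i\in[m]$ put $\mu_i=\min\{p_i,p_{-i}\}$. Put $\ell_i=1-p_j$ if $A(c)$ contains an element $j\in\{i,-i\}$, and $\ell_i=0$ otherwise.

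By the choice of $\eta$, there is a point $c'$ that lies in every $Y_F$ with $w_F(c)>0$ and in every facet of $C_m$ through $c$. Then $A(c)\subseteq A(c')$, and $c'\in Y_{F_t}$ for all $t$ by \eqref{eq:join}. Lemma~\ref{lem:labels}(i) yields
\[
\sum_i\ell_i=\EE\,|A(c)\setminus B_{F_t}|\le\gamma m .
\]
If $t'$ is an independent copy of $t$, then $F_t$ and $F_{t'}$ are comparable, and Lemma~\ref{lem:labels}(ii) yields
\[
\sum_i\mu_i^2\le\sum_{j\in\pm[m]}p_jp_{-j}=\EE\,|B_{F_t}\cap-B_{F_{t'}}|\le\gamma^2m .
\]
Thus $\sum_i\mu_i\le\gamma m$ by Cauchy--Schwarz. It now suffices to show, for $i\in I$, that
\[
b_i:=\PP\big(\sigma(F_t)_i\ne\tau_i\big)\le2\mu_i+\ell_i .
\]

If $\xi(c)_i=\tau_i=\pm1$, then $b_i=0$. If $\xi(c)_i=\tau_i=0$, then $b_i\le p_i+p_{-i}=2\mu_i$. The two remaining cases are symmetric, so let $\xi(c)_i<\tau_i$. Then $c_i=1$ and $\ell_i=1-p_i$. If $p_i\le p_{-i}$, then $\mu_i+\ell_i=1\ge b_i$. Otherwise $\xi(c)_i>0$, so $\tau_i=1$ and $b_i\le(1-p_i)+p_{-i}=\ell_i+\mu_i$.
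\end{proof}

\subsection{Reaching all sign vectors}
For $r>0$ we have to solve \eqref{eq:push} together with the $r$ equations $g(c)=0$. We pay for these equations with $r$ changes of sign, using the parametrization familiar from the Hobby--Rice theorem \cite{HobbyRice}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For $u\in\RR^m$ let $\bar u$ be the nearest point of $C_m$. Note that $u_i>\bar u_i$ implies $\bar u_i=1$, and $u_i<\bar u_i$ implies $\bar u_i=-1$. Fix $\nu\in\PMZ^m$.

Suppose first that $r=0$, so $Y=C_m$. By Brouwer's theorem the map $c\mapsto\overline{c+\nu-\xi(c)}$ has a fixed point. It satisfies \eqref{eq:push} with $\tau=\nu$ and $I=[m]$. By Lemma~\ref{lem:round}, the Hamming balls of radius $3\gamma m=6\kappa^{1/4}m$ around the labels cover $\PMZ^m$, and the bound follows.

Now let $r>0$. Extend $\xi$ to an odd continuous map $C_m\to C_m$, by applying Tietze's theorem and taking the odd part. Let $O=\{a\in\RR^{r+1}:\sum_j|a_j|\le1\}$. For $a\in O$, lay out consecutive half-open intervals of lengths $m|a_1|,\dots,m|a_{r+1}|$ in $[0,m)$, starting at $0$. Let $f_a$ be equal to $\sign(a_j)$ on the $j$-th interval and to $0$ elsewhere, and put
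\[
z(a)_i=\nu_i\int_{i-1}^{i}f_a .
\]
The map $z\colon O\to C_m$ is continuous and odd. So is
\[
\Phi\colon[-4,4]^m\times O\to\RR^m\times\RR^r,\qquad \Phi(u,a)=\big(u-\bar u+\xi(\bar u)-z(a),\ g(\bar u)\big).
\]
Its domain is a centrally-symmetric convex body of dimension $m+r+1$. By the Borsuk--Ulam theorem, $\Phi$ has a zero $(u,a)$ on the boundary. The first equation gives $|u_i|\le3$ for all $i$, so necessarily $\sum_j|a_j|=1$. The second shows that $c=\bar u$ lies in $Y$.

The function $f_a$ now takes the values $\pm1$ on $[0,m)$ and has at most $r$ jumps. Replacing $(u,a)$ by its negative, we may assume $f_a(0)=1$. Put $\omega_i=f_a(i-1)$ and $\tau_i=\omega_i\nu_i$. The set $I=\{i:z(a)_i=\tau_i\}$ misses at most $r$ indices. Since $z(a)-\xi(c)=u-\bar u$, condition \eqref{eq:push} holds on $I$. By Lemma~\ref{lem:round}, $\tau$ is within Hamming distance $3\gamma m+r$ of a label.

The vector $\nu$ is determined by $\tau$ and $\omega$. The sequence $\omega$ starts with $1$ and changes sign at most $r$ times, so there are at most $V(m,r)$ possibilities for it. Therefore $3^m\le s(P)\,V(m,3\gamma m+r)\,V(m,r)$.
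\end{proof}

\section{The locally anti-blocking part of Theorem~\ref{thm:main}}\label{sec:lab}

\begin{proposition}\label{prop:lab}
Let $K\subset\RR^n$ be a centrally-symmetric locally anti-blocking convex body, let $0<\eps\le1$, and let $R$ be a polytope with $K\subseteq R\subseteq(1+\eps)K$. Then $R$ has an $8\eps^{1/3}$-coherent $n$-cube, which is odd if $R$ is centrally-symmetric.
\end{proposition}

\begin{proof}
We first normalize, as in Lozanovskii's factorization \cite{Lozanovskii}. Let $\hat K$ be the convex hull of all images of $K$ under sign changes. Such a map has the form $\pi_J-\pi_{[n]\setminus J}$, so $K\subseteq\hat K\subseteq2K$. Rescale the axes so that $\prod_i y_i$ is maximized over $\hat K$ at $(1,\dots,1)$. Optimality gives $\sum_iy_i\le n$ on $\hat K$. As $\hat K$ is unconditional, we get $C_n\subseteq\hat K\subseteq\{y:\|y\|_1\le n\}$. Consequently
\begin{equation}\label{eq:l1}
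\|x\|_1\le2n\quad(x\in R),\qquad \|q\|_1\le2h_R(q)\quad(q\in\RR^n).
\end{equation}
For a normal pair $(x,q)$ of $R$ let $J=\{i:x_iq_i>0\}$. Since $\pi_Jx\in(1+\eps)K\subseteq(1+\eps)R$, we have
\begin{equation}\label{eq:negative}
\sum_i(x_iq_i)_-=\ip{\pi_Jx,q}-\ip{x,q}\le\eps\,h_R(q).
\end{equation}

Put $\beta=\eps^{1/3}$. Let $\phi\colon\RR\to\RR$ be a concave function with derivative $\phi'(t)=1/\max\{t,\beta\}$, that is, a logarithm continued linearly to the left. For $c\in C_n$ define
\[
\psi_c(x)=\sum_i|c_i|\,\phi\big(\sign(c_i)x_i\big)-\frac{\beta^2}{4}|x|^2 .
\]
This function is strictly concave in $x$ and jointly continuous in $(c,x)$. So it has a unique maximizer $x(c)$ over $R$, which depends continuously on $c$. Its gradient $q(c)$ at this point has the coordinates
\begin{equation}\label{eq:gradient}
q(c)_i=\frac{c_i}{\max\{\sign(c_i)\,x(c)_i,\ \beta\}}-\frac{\beta^2}{2}\,x(c)_i ,
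\end{equation}
and is continuous as well. By optimality $(x(c),q(c))$ is a normal pair. The map is odd if $R=-R$, because $\psi_{-c}(-x)=\psi_c(x)$. From \eqref{eq:gradient} we see that $x(c)_iq(c)_i\le1$, and so
\begin{equation}\label{eq:height}
h_R(q(c))\le n .
\end{equation}

Let $(x,q)$ and $(x',q')$ belong to $c$ and $c'$, and suppose that $(x,q')$ is a normal pair. Consider an index with $c_i=1$ and $c_i'=-1$. If $x_i<\beta$, then $q_i\ge1/\beta-\beta^3/2\ge1/(2\beta)$. If $|x_i'|<1/\beta$, then $q_i'\le-\beta+\beta/2=-\beta/2$. The case $c_i=-1$, $c_i'=1$ is symmetric. Thus every index counted by $\opp(c,c')$ satisfies one of
\[
|q_i|\ge\frac1{2\beta},\qquad |x_i'|\ge\frac1\beta,\qquad x_iq_i'\le-\frac{\beta^2}2 .
\]
By \eqref{eq:l1}, \eqref{eq:negative} and \eqref{eq:height}, these hold for at most $4\beta n$, $2\beta n$ and $2\eps n/\beta^2=2\beta n$ indices, respectively.
\end{proof}

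\begin{proof}[Proof of Theorem~\ref{thm:main} (locally anti-blocking bodies)]
Let $0<\eps\le1/7$. If $d=n$, put $R=P$. Otherwise take $R$ from Lemma~\ref{lem:lift}. By Proposition~\ref{prop:lab}, $R$ has a $16\eps^{1/3}$-coherent $n$-cube, which is odd if $d<n$. Theorem~\ref{thm:count} gives
\[
s(P)\ \ge\ \frac{3^n}{V\big(n,\,12\eps^{1/12}n+n-d\big)^2}\,.
\]
Put $\rho=13\eps^{1/12}$. For small $\eps$, \eqref{eq:ball} and $n-d\le\eps n$ bound this from below by $\big(3(\rho/2e)^{2\rho}\big)^n$. The base is $3-O(\rho\log(1/\rho))$, and $n\ge d$.
\end{proof}

When $\eps$ is polynomially small there are no errors at all.

\begin{corollary}\label{cor:exact}
Let $K\subset\RR^d$ be a centrally-symmetric locally anti-blocking convex body and let $0<\eps<(8d)^{-3}$. Every polytope $P$ with $K\subseteq P\subseteq(1+\eps)K$ satisfies $s(P)\ge3^d$.
\end{corollary}

\begin{proof}
We have $8\eps^{1/3}d<1$, so the cube from Proposition~\ref{prop:lab} is $0$-coherent. Apply Theorem~\ref{thm:count} with $r=0$.
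\end{proof}

A \Def{symmetric extension} of a centrally-symmetric polytope $P$ is a polytope $S$ with an affine involution $\iota$ of $S$ and an affine surjection $p\colon S\to P$ such that $p\circ\iota=-p$. Its \Def{size} is the number of facets of $S$. The cube has one of size $2d$. So has the cross-polytope, being the image of a simplex.

\begin{corollary}\label{cor:extension}
Let $\delta$ and $\eps$ be as in Theorem~\ref{thm:main}. A centrally-symmetric $d$-polytope with a symmetric extension of size at most $2(1+\eps)d$ has at least $(3-\delta)^d$ non-empty faces.
\end{corollary}

\begin{proof}
Let $S$ have $k$ facets. Embed it in $\RR^k$ by its slack functions, normalized to be $1$ at the centroid. Then $S=\RR^k_{\ge0}\cap L$ for an affine subspace $L$, and $\iota$ acts by a permutation of the coordinates that preserves $L$. The $(-1)$-eigenspace $U$ of this permutation has a basis of vectors $e_j-e_{\iota(j)}$, and its dimension is $n\le k/2$. We can write $L=L_++E$, where $L_+$ is the set of fixed points in $L$ and $E\subseteq U$ is a linear subspace. Put
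\[
K=\{u\in U:\ a+u\in\RR^k_{\ge0}\text{ for some }a\in L_+\}.
\]
The condition says that $|u_j|\le a_j$ for all $j$. It forces $a\in S$, and $a=(1,\dots,1)$ is allowed. So $K$ is a full-dimensional polytope in $U$, unconditional in the given basis. The affine extension of $p$ vanishes on $L_+$, so $P$ is a linear image of $K\cap E$. Thus $P$ is linearly isomorphic to a subquotient of $K$, and $d\ge n/(1+\eps)\ge(1-\eps)n$.
\end{proof}

\section{The zonoid part of Theorem~\ref{thm:main}}\label{sec:zonoid}

A zonoid has no preferred coordinates. We choose them at random from its generators, following the empirical method of \cite{Schechtman,BLM}. We use three known results.

\begin{enumerate}
\item[(A)] \emph{Lewis' position} \cite{Lewis}. Every full-dimensional zonoid in $\RR^n$ is linearly isomorphic to a zonoid $Z$ with $h_Z(q)=\EE|\ip{\theta,q}|$, where $\theta$ is a random unit vector with $\EE\,\theta\theta^\top=\frac1n\mathrm{Id}$. In particular, $h_Z(q)\le|q|/\sqrt n$.
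\item[(B)] \emph{Restricted invertibility} \cite{SS}. Let $v_1,\dots,v_M\in\RR^{n'}$ satisfy $\sum_iv_iv_i^\top=\mathrm{Id}$, and let $0<\alpha<1$. There is a set $I\subseteq[M]$ with $|I|\ge\lfloor(1-\alpha)^2n'\rfloor$ such that $|\sum_{i\in I}a_iv_i|^2\ge\alpha^2\frac{n'}{M}|a|^2$ for all $a\in\RR^I$.
\item[(C)] \emph{Symmetrization and contraction} \cite[Chapters 4 and 6]{LT}. Let $\theta_1,\dots,\theta_M$ be independent copies of $\theta$, let $\zeta_1,\dots,\zeta_M$ be independent uniform signs, and let $B\subset\RR^n$ be compact. Then
\[
\EE\sup_{y\in B}\sum_i\big(|\ip{\theta_i,y}|-\EE|\ip{\theta,y}|\big)\le2\,\EE\sup_{y\in B}\sum_i\zeta_i\ip{\theta_i,y}.
\]
\end{enumerate}

\begin{proposition}\label{prop:zonoid}
For every $\kappa\in(0,1]$ there is an $\eps_0>0$ with the following property. Let $n\ge8/\kappa$, let $Z\subset\RR^n$ be a full-dimensional zonoid, and let $R$ be a polytope with $Z\subseteq R\subseteq(1+\eps_0)Z$. Then $R$ has a $\kappa$-coherent $m$-cube with $m\ge(1-\kappa/2)n$, which is odd if $R$ is centrally-symmetric.
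\end{proposition}

\begin{proof}
We fix the constants
\[
\alpha=\frac\kappa8,\qquad k=\Big\lceil\frac{16}\alpha\Big\rceil,\qquad L=\frac3\alpha,\qquad\beta=\frac{\alpha}{96k}.
\]
Choose $p\in(0,1)$ with $(4L/\beta)^2\,2^kp^\alpha\le1/4$, and put $\eps_0=p/(2L)$. All of these depend on $\kappa$ only. We may assume that $Z$ is as in (A).

\smallskip
\emph{Step 1: vectors in a common normal cone.}
For $q,q'\in\RR^n$ let
\[
T(q,q')=\{v:\ \ip{v,q}\ge\tfrac12,\ \ip{v,q'}\le-\tfrac12\}.
\]
Let $\mathcal C$ be the set of pairs $(q,q')$ with $|q|,|q'|\le L\sqrt n$ and $\PP(\theta\in T(q,q'))\le p$.

We claim that $(q,q')\in\mathcal C$ whenever $q$ and $q'$ have norm at most $L\sqrt n$ and are maximized at a common point of $R$. Indeed, in that case
\[
h_Z(q)+h_Z(q')\le h_R(q)+h_R(q')=h_R(q+q')\le(1+\eps_0)h_Z(q+q'),
\]
and therefore
\[
\EE\big(|\ip{\theta,q}|+|\ip{\theta,q'}|-|\ip{\theta,q+q'}|\big)\le\eps_0h_Z(q+q')\le2L\eps_0=p .
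\]
The random variable on the left is non-negative, and it is at least $1$ on $T(q,q')$. This proves the claim.

Fix a maximal $\beta\sqrt n$-separated subset $\mathcal N$ of $\mathcal C\subset\RR^{2n}$. Comparing volumes gives $|\mathcal N|\le(4L/\beta)^{2n}$.

\smallskip
\emph{Step 2: sampling.}
Let $\theta_1,\dots,\theta_M$ be independent copies of $\theta$, where $M=kn$, and put $S=\sum_i\theta_i\theta_i^\top$. Each of the following events has probability at least $3/4$:
\begin{enumerate}
\item[(i)] at most $\alpha n$ eigenvalues of $S$ are smaller than $k/2$;
\item[(ii)] $\sum_i|\ip{\theta_i,y}|\le12k\sqrt n\,|y|$ for all $y\in\RR^n$;
\item[(iii)] for every $(a,a')\in\mathcal N$, at most $\alpha n$ of the $\theta_i$ lie in $T(a,a')$.
\end{enumerate}
For (i), the squared Frobenius norm of $S-k\,\mathrm{Id}$ has expectation $M(1-1/n)\le kn$. With probability at least $3/4$ it is at most $4kn$, and then at most $16n/k\le\alpha n$ eigenvalues are below $k/2$. For (ii), facts (A) and (C) give
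\[
\EE\sup_{|y|\le\sqrt n}\sum_i|\ip{\theta_i,y}|\le M+2\sqrt n\;\EE\Big|\sum_i\zeta_i\theta_i\Big|\le M+2\sqrt{nM}\le3kn,
\]
and we apply Markov's inequality. Finally, (iii) fails with probability at most $|\mathcal N|\,2^Mp^{\alpha n}\le4^{-n}$.

Fix a sample with all three properties. By (ii), a vector $y$ with $|y|\le\beta\sqrt n$ has $|\ip{\theta_i,y}|>1/4$ for at most $48k\beta n=\alpha n/2$ indices. Approximating a pair $(q,q')\in\mathcal C$ by a pair in $\mathcal N$ and using (iii), we obtain
\begin{equation}\label{eq:sample}
\big|\{i:\ \ip{\theta_i,q}\ge\tfrac34,\ \ip{\theta_i,q'}\le-\tfrac34\}\big|\le2\alpha n\qquad\text{for all }(q,q')\in\mathcal C .
\end{equation}

\smallskip
\emph{Step 3: selecting coordinates.}
Let $H$ be spanned by the eigenvectors of $S$ with eigenvalue at least $k/2$, and let $\Pi$ be the orthogonal projection onto $H$. By (i), $n'=\dim H\ge(1-\alpha)n\ge n/2$. The vectors $v_i=(S|_H)^{-1/2}\Pi\theta_i$ satisfy $\sum_iv_iv_i^\top=\mathrm{Id}_H$. Apply (B), and renumber so that $I=[m]$. Then
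\[
m\ge(1-\alpha)^3n-1\ge(1-4\alpha)n=(1-\kappa/2)n,
\]
and for all $a\in\RR^m$
\[
\Big|\sum_{i\le m}a_i\theta_i\Big|^2\ge\Big|\sum_{i\le m}a_i\Pi\theta_i\Big|^2\ge\frac k2\Big|\sum_{i\le m}a_iv_i\Big|^2\ge\frac{\alpha^2}{4}|a|^2 .
\]
Hence $m\le n$, and there is a linear map $w\colon\RR^m\to\RR^n$ of norm at most $2/\alpha$ with $\ip{\theta_i,w(c)}=c_i$ for all $i\le m$.

\smallskip
\emph{Step 4: the cube.}
Choose $\lambda>0$ such that $|x|\le\lambda/4$ on $R$. For $c\in C_m$ let $x(c)$ be the point of $R$ nearest to $\lambda w(c)$, and let $q(c)=w(c)-x(c)/\lambda$. This is a continuous family of normal pairs, and it is odd if $R=-R$. It satisfies
\[
|q(c)|\le\tfrac2\alpha\sqrt n+\tfrac14\le L\sqrt n,\qquad|\ip{\theta_i,q(c)}-c_i|\le\tfrac14\quad(i\le m).
\]
If $(x(c),q(c'))$ is a normal pair, then $q(c)$ and $q(c')$ are both maximized at $x(c)$. By Step~1, both $(q(c),q(c'))$ and $(q(c'),q(c))$ lie in $\mathcal C$. Applying \eqref{eq:sample} to each gives $\opp(c,c')\le4\alpha n\le\kappa m$.
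\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (zonoids and their polars)]
The polar of $K'$ within $W$ is the subquotient of $K^\circ$ obtained by exchanging $N$ and $D$. Polarity and scaling preserve $s(P)$. So we may assume that $K$ is a zonoid.

Choose $\kappa>0$ so small that $\rho=6\kappa^{1/4}+2\kappa$ is at most $1$ and
\[
\big(3(\rho/2e)^{2\rho}\big)^{1-\kappa/2}\ge3-\delta .
\]
Let $\eps_0$ be given by Proposition~\ref{prop:zonoid}, and put $\eps=\min\{\eps_0/7,\kappa\}$. Cartesian powers of $K$, $K'$ and $P$ satisfy the same hypotheses, and $s$ is multiplicative under products. We may therefore assume $n\ge8/\kappa$.

Let $R=P$ if $d=n$, and take $R$ from Lemma~\ref{lem:lift} otherwise. Then $R$ has a $\kappa$-coherent $m$-cube with $m\ge(1-\kappa/2)n$, which is odd if $d<n$. The codimension is at most $\eps n\le2\kappa m$. Theorem~\ref{thm:count} and \eqref{eq:ball} give
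\[
s(P)\ge\big(3(\rho/2e)^{2\rho}\big)^m\ge(3-\delta)^n\ge(3-\delta)^d .\qedhere
\]
\end{proof}

Theorem~\ref{thm:simple} is the case $d=n$ of Theorem~\ref{thm:main}.

\section{Open questions}

\subsection{The exact bound at a fixed distance}
The obstruction in Remark~\ref{rem:limits} uses sections, so it does not apply to Theorem~\ref{thm:simple}.

\begin{question}
Is there an absolute constant $\eps>0$ such that every $d$-polytope within a factor $1+\eps$ of an unconditional body has at least $3^d$ non-empty faces?
\end{question}

\subsection{Coherent cubes in general}
The definition of a coherent cube does not refer to linear coordinates. By Theorem~\ref{thm:count} and multiplicativity, a positive answer to the next question would prove Conjecture~\ref{conj:kalai}.

\begin{question}
Let $P$ be a centrally-symmetric $d$-polytope and let $\kappa>0$. Does some power $P^\ell$ have a $\kappa$-coherent $m$-cube with $m\ge(1-\kappa)\ell d$?
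\end{question}

\end{document}
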